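\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\usepackage{mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\RG}{R\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}
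\newcommand{\set}[1]{{\left\{#1\right\}}}
\newcommand{\xmid}{\;\middle|\;}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Logarithmic comparison for subspace arrangements]
{A logarithmic comparison theorem for subspace arrangements of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terao conjectured and Bath proved that logarithmic differential forms compute the cohomology of the complement of a hyperplane arrangement.
In higher codimension the corresponding objects are the residues of multi-logarithmic forms, that is, the regular meromorphic forms.
We prove that, for any equidimensional union of linear subspaces, their complex is quasi-isomorphic to the de Rham complex of the first non-zero local cohomology module.
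In the Cohen--Macaulay case it therefore computes Borel--Moore homology.
More generally we resolve every local cohomology $D$-module of every subspace arrangement by Ext-modules of K\"ahler differentials.
The proof rests on a degree bound in graded commutative algebra, which also yields a formula for Lyubeznik numbers and a Kodaira vanishing theorem over any field.
By contrast, we show that the analogue of Terao's freeness conjecture fails for Cohen--Macaulay arrangements in each codimension greater than one.
\end{abstract}

\subjclass[2020]{Primary 32S22; Secondary 13D45, 14F10, 14N20, 32A27}

\keywords{Subspace arrangement, logarithmic comparison theorem, regular meromorphic form, residue, local cohomology, free singularity}

\maketitle
\tableofcontents

\section{Introduction}

By Grothendieck's comparison theorem the cohomology of the complement of a reduced hypersurface $X$ in a complex manifold $Y$ is computed by the complex $\Omega_Y^\bullet(*X)$ of forms with poles of any order along $X$ (see \cite{Gro66}).
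Kyoji Saito's logarithmic forms make up a subcomplex $\Omega^\bullet(\log X)$ with coherent terms (see \cite{Sai80}).
One says that the logarithmic comparison theorem holds for $X$ if the inclusion is a quasi-isomorphism.
This is so for locally quasi-homogeneous free divisors (see \cite{CNM96}), but not even for the cone over a smooth plane cubic (see \cite{HM98}).
In 1977 Terao conjectured that it holds for all hyperplane arrangements (see \cite[Conj.~3.1]{Ter78}).
Wiens and Yuzvinsky treated tame arrangements and those of rank at most $4$ (see \cite{WY97}), and Bath settled the general case (see \cite{Bat24}).

\begin{thm}[Bath]\label{bath}
For any reduced hyperplane arrangement $X\subseteq Y=\CC^n$ the inclusion $\Omega^\bullet(\log X)\into\Omega_Y^\bullet(*X)$ is a quasi-isomorphism.
\end{thm}

Bath and Morihiko Saito gave a second proof and a version for $D$-modules (see \cite{BS22}).
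Both articles also allow for twisted coefficients, which we do not consider.

\smallskip

Now let $X\subseteq Y$ be reduced of pure codimension $k\ge1$ and dimension $d=n-k$.
Multi-logarithmic forms along such spaces go back to Aleksandrov and Tsikh and were developed by Aleksandrov and Pol (see \cite{AT01,Ale14,Pol15}).
Their residues are exactly the regular meromorphic forms of Barlet and Kersken (see \cite{Bar78,Ker84} and \cite[\S3.2]{ST18}).
In terms of algebraic local cohomology these can be written as
\begin{equation}\label{omega}
\omega_X^p=\set{\eta\in\sH^k_{[X]}(\Omega_Y^{p+k})\xmid\I_X\eta=0,\ d\I_X\wedge\eta=0}.
\end{equation}
Schulze and Pol extended the notion of freeness to this setting (see \cite{Sch16,Pol15}).
Schulze and Tozzo exhibited the $\omega_X^p$ as duals of Jacobian modules and characterized when the latter are maximal Cohen--Macaulay (see \cite[Thm.~1.3]{ST18}).

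These results concern the individual modules $\omega_X^p$.
Our subject is the cohomology of the complex $\omega_X^\bullet$.
For $k=1$ the inclusion \eqref{omega} is that of $\Omega^\bullet(\log X)/\Omega_Y^\bullet$ in $\Omega_Y^\bullet(*X)/\Omega_Y^\bullet$.
The logarithmic comparison problem thus makes sense in every codimension.
We call $X$ \emph{locally linear} if it is a finite union of linear subspaces in suitable local coordinates centered at any of its points.
In the following theorem no freeness, tameness or transversality is assumed.

\begin{thm}\label{geom}
Let $X$ be a locally linear reduced subspace of pure codimension $k\ge1$ and dimension $d$ in a complex manifold $Y$.
Then the inclusion
\[
\omega_X^\bullet\into\sH^k_{[X]}(\Omega_Y^{\bullet+k})
\]
is a quasi-isomorphism.
If $X$ is Cohen--Macaulay, then for all $p$
\[
\HH^p(X,\omega_X^\bullet)\cong H^{p+2k}(Y,Y\setminus X;\CC)\cong H^{\mathrm{BM}}_{2d-p}(X;\CC).
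\]
\end{thm}

The case $k=1$ contains Theorem~\ref{bath}, which is not used in the proof.
By taking invariants we obtain the first claim also for strata of discriminants of reflection groups, such as coincident root loci (see Corollary~\ref{refl}).

\smallskip

An arrangement of higher codimension usually has several non-zero local cohomology modules.
Our main result deals with all of them and allows for components of different dimensions.
Let $S=\kk[x_1,\dots,x_n]$ be a polynomial ring over a field with graded maximal ideal $\mm$, and grade $\Omega^q:=\Omega^q_{S/\kk}$ by $\deg x_a=\deg dx_a=1$.
By an \emph{arrangement} we mean a finite union $X$ of linear subspaces of $\operatorname{Spec}(S)$ with its reduced structure.
We write $I_X$ for its ideal and $\Omega_X^p$ for its module of K\"ahler $p$-forms.
The surjection $\Omega^{n-q}\onto\Omega_X^{n-q}$ induces comparison maps
\begin{equation}\label{gamma}
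\gamma_X^{i,q}\colon E_X^{i,q}:=\Ext^i_S(\Omega_X^{n-q},\Omega^n)\to H^i_{I_X}(\Omega^q)=:H_X^{i,q}.
\end{equation}
Unlike its target, the source is a finitely generated $S$-module.
If $\kk=\CC$, then $H_X^{i,\bullet}$ is the de Rham complex of the module $H^i_{I_X}(S)$ over the Weyl algebra $D$, and $\gamma_X^{i,\bullet}$ is naturally a morphism of complexes (see \S\ref{dR}).
For $i=k$ it is the algebraic version of the inclusion \eqref{omega}.

\begin{thm}\label{main}
For any arrangement $X\subseteq\CC^n$ and any $i$ the morphism $\gamma_X^{i,\bullet}\colon E_X^{i,\bullet}\to H_X^{i,\bullet}$ is a quasi-isomorphism.
Moreover it induces an exact sequence of right $D$-modules
\begin{equation}\label{res}
0\to E_X^{i,0}\otimes_SD\to\dots\to E_X^{i,n-1}\otimes_SD\to E_X^{i,n}\otimes_SD\to H^i_{I_X}(\Omega^n)\to0.
\end{equation}
\end{thm}

In particular $H^i_{I_X}(S)$ is generated over $D$ by the image of $\Ext^i_S(S/I_X,S)$, with relations of order one.
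Corollary~\ref{ann} spells this out for complete intersections.
For a hyperplane arrangement $\set{h=0}$ it says that the annihilator of $1/h$ is generated by operators of order one.
That was a further conjecture of Terao (see \cite[\S5]{Wal17} and \cite[Thm.~2, \S3]{BS22}).

\smallskip

In \S\ref{alg} we prove the statement in commutative algebra on which Theorem~\ref{main} rests.

\begin{thm}\label{deg}
Let $X$ be an arrangement over any field $\kk$.
Then the following holds for all $i$, $j$ and $0\le q\le n$.
\begin{enumerate}[(a)]
\item\label{deg-a} The module $H^j_\mm(E_X^{i,q})$ vanishes in all degrees $>q-n$.
\item\label{deg-b} The map $H^j_\mm(\gamma_X^{i,q})$ is bijective in all degrees $\ge0$.
\end{enumerate}
\end{thm}

For $q=n$ this extends the regularity bound of Kummini and Murai and Yanagawa's formula for Lyubeznik numbers from coordinate arrangements to all arrangements (see \cite{KM11,Yan01} and Corollary~\ref{cons}).

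The reduction of a comparison theorem to the degree zero part of local cohomology by means of the Euler field is taken from \cite{CNM96,WY97,Bat24}.
For hyperplanes the required vanishing was obtained by the approximation method of Derksen and Sidman (see \cite{DS04,Bat24,BS22}).
We use instead the inclusion--exclusion complex of all subarrangements, which is exact away from the origin if the arrangement is essential.
Deriving degree bounds from such almost exact complexes is a classical technique (see \cite{GLP83}).
Related complexes appear in work of Yuzvinsky, of \`Alvarez Montaner, Garc\'ia L\'opez and Zarzuela, and of Conca and Tsakiris (see \cite{Yuz91,AGZ03,CT26}).
Here the technique confines a possible failure of Theorem~\ref{deg} to two adjacent cohomological degrees.
The additional idea is to treat all $i$ at once: local duality then excludes these two degrees as well (see Proposition~\ref{glue}).

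\smallskip

In \S\ref{app} we deduce Theorems~\ref{geom} and \ref{main}.
There we also consider Terao's freeness conjecture, according to which freeness of a hyperplane arrangement over a fixed field depends only on its intersection lattice (see \cite[Conj.~4.138]{OT92}).
Tsujie recently gave a counterexample over $\mathbb{F}_{121}$ (see \cite{Tsu26}).
We make no claim on complex hyperplane arrangements, but we settle the analogous question in higher codimension.
Following Pol, a reduced Cohen--Macaulay germ is called free if its Jacobian ideal is maximal Cohen--Macaulay.

\begin{thm}\label{free}
For each $k\ge2$ there is an algebraic family of Cohen--Macaulay arrangements $X_t\subseteq\CC^{k+2}$, $t\in\CC\setminus\set{0,1}$, of six planes with constant intersection lattice such that $(X_t,0)$ is free if and only if $t\ne-1$.
\end{thm}

\section{Degree bounds for local cohomology}\label{alg}

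In this section $\kk$ is any field.
All modules are graded $S$-modules, not necessarily finitely generated, and maps between them preserve degrees.
Complexes are bounded below and have bounded cohomology.
The word degree refers to the grading; for the cohomological degree we use the word \emph{position}.
A module is called $\mm$-torsion if each of its elements is annihilated by a power of $\mm$.

\subsection{Cubes and admissible morphisms}

Fix a finite non-empty ordered set $N$.

\begin{dfn}
An \emph{$N$-cube} $M$ of modules (or complexes) is a covariant functor $T\mapsto M_T$ on the set of subsets $T\subseteq N$ ordered by inclusion.
Alternating sums of the structure maps define the complex
\[
C(M)\colon\quad0\to M_\emptyset\to\bigoplus_{|T|=1}M_T\to\dots\to\bigoplus_{|T|=|N|-1}M_T\to M_N\to0
\]
with $M_N$ in position $0$.
We call a cube of modules \emph{locally degenerate} if for each prime ideal $\pp\ne\mm$ of $S$ there is an $a\in N$ such that $(M_T)_\pp\to(M_{T\cup\set a})_\pp$ is bijective for all $T\subseteq N$.
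\end{dfn}

\begin{lem}\label{tors}
If $M$ is locally degenerate, then the cohomology of $C(M)$ is $\mm$-torsion.
\end{lem}

\begin{proof}
For any $a\in N$ the complex $C(M)$ is isomorphic to the cone of a morphism with components $M_T\to M_{T\cup\set a}$ where $a\notin T$.
It is thus exact at all $\pp\ne\mm$.
\end{proof}

\begin{dfn}
Let $e\in\ZZ$.
We call a morphism of complexes $\varphi\colon A\to B$ \emph{$e$-admissible} if
\[
H^j_\mm(H^i(\varphi))\colon H^j_\mm(H^i(A))\to H^j_\mm(H^i(B))
\]
is bijective in degrees $\ge e$ for all $i$ and $j$.
\end{dfn}

\begin{prp}\label{glue}
Let $e\in\ZZ$ and let $\varphi\colon A\to B$ be a morphism of $N$-cubes of complexes such that
\begin{enumerate}[(i)]
\item\label{g1} the cubes $H^i(A)$ and $H^i(B)$ are locally degenerate for all $i$,
\item\label{g2} $\varphi_T$ is $e$-admissible for all $T\ne N$, and
\item\label{g3} $\RG_\mm(\varphi_N)$ is a quasi-isomorphism in degrees $\ge e$.
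\end{enumerate}
Then $\varphi_N$ is $e$-admissible, and $C(H^i(A))\to C(H^i(B))$ is a quasi-isomorphism in degrees $\ge e$ for all $i$.
\end{prp}

\begin{proof}
Consider the triangulated functor $G:=\RG_\mm(-)_{\ge e}$ and the complexes
\[
\Delta_T^i:=\Cone(H^i(\varphi_T))
\]
which are concentrated in positions $-1$ and $0$.
Then $\varphi_T$ is $e$-admissible if and only if $G(\Delta_T^i)=0$ for all $i$.
We first show that
\begin{equation}\label{two}
H^jG(\Delta_N^i)=0\quad\text{for }j\ne-1,0.
\end{equation}
This is clear for $j<-1$.
The complex
\[
\Sigma^i:=\Cone\bigl(C(H^i(A))\to C(H^i(B))\bigr)
\]
contains $\Delta_N^i$ as a subcomplex.
The quotient has a finite filtration whose factors are shifts of the $\Delta_T^i$ with $T\ne N$.
By \ref{g2} it is annihilated by $G$.
By \ref{g1} and Lemma~\ref{tors} the cohomology of $\Sigma^i$ is $\mm$-torsion, so that $\RG_\mm(\Sigma^i)\cong\Sigma^i$.
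Therefore
\begin{equation}\label{sigma}
G(\Delta_N^i)\cong G(\Sigma^i)\cong(\Sigma^i)_{\ge e}.
\end{equation}
As $\Sigma^i$ is concentrated in positions $\le0$, this proves \eqref{two}.

Now filter $\Phi:=\Cone(\varphi_N)$ by the subcomplexes $\Phi_i:=\Cone(\tau_{\le i}\varphi_N)$ where $\tau_{\le i}$ denotes canonical truncation.
Then $\Phi_i$ is exact for $i\ll0$, $\Phi/\Phi_i$ is exact for $i\gg0$, and $\Phi_i/\Phi_{i-1}$ is quasi-isomorphic to $\Delta_N^i[-i]$.
By \eqref{two} the cohomology of $G(\Phi_i/\Phi_{i-1})$ lies in positions $i-1$ and $i$.
It follows that
\[
H^jG(\Phi_i)=0\text{ for }j>i,\qquad H^jG(\Phi/\Phi_i)=0\text{ for }j<i.
\]
By \ref{g3}, $G(\Phi)=0$ and hence
\[
H^jG(\Phi/\Phi_i)\cong H^{j+1}G(\Phi_i).
\]
The left hand side vanishes for $j<i$ and the right hand side for $j\ge i$.
So $G(\Phi_i)=0$ for all $i$, and then also $G(\Delta_N^i)=0$ for all $i$.
This is the first claim, and the second one follows by \eqref{sigma}.
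\end{proof}

\subsection{The comparison maps}

Let $X=F_1\cup\dots\cup F_r$ be an arrangement where $r\ge0$.
Then
\[
\Omega_X^p=\Omega^p/(I_X\Omega^p+dI_X\wedge\Omega^{p-1}).
\]

\begin{ntn}\label{AB}
For a module $K$ and $0\le q\le n$ we set
\[
A_X^q(K):=\set{\eta\in\Omega^q\otimes_SK\xmid I_X\eta=0,\ dI_X\wedge\eta=0}\subseteq\Gamma_{I_X}(\Omega^q\otimes_SK)=:B_X^q(K).
\]
By the Leibniz rule it suffices to impose the two conditions for generators of $I_X$.
Both submodules of $\Omega^q\otimes_SK$ increase with $X$.
\end{ntn}

The wedge product identifies $\Omega^q\otimes_SK=\Hom_S(\Omega^{n-q},\Omega^n\otimes_SK)$ and thereby
\[
A_X^q(K)=\Hom_S(\Omega_X^{n-q},\Omega^n\otimes_SK).
\]
Let $S\to K^\bullet$ be an injective resolution in the category of graded modules.
Then the maps \eqref{gamma} are obtained by applying $H^i$ to the inclusion
\begin{equation}\label{phi}
\varphi_X^q\colon A_X^q(K^\bullet)\into B_X^q(K^\bullet).
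\end{equation}
We abbreviate $N:=\set{1,\dots,r}$ and $X_T:=\bigcup_{a\in T}F_a$ for $T\subseteq N$.
Then $T\mapsto\varphi_{X_T}^q$ is a morphism of $N$-cubes of complexes.
We call $X$ \emph{essential} if $r\ge1$ and $F_1\cap\dots\cap F_r=0$.

\begin{lem}\label{ess}
If $X$ is essential, then the cubes $T\mapsto E_{X_T}^{i,q}$ and $T\mapsto H_{X_T}^{i,q}$ are locally degenerate.
\end{lem}

\begin{proof}
Let $\pp\ne\mm$ be a prime ideal.
Since $\sum_aI_{F_a}=\mm$, there is an $a\in N$ with $I_{F_a}\not\subseteq\pp$.
Then $X_T$ and $X_{T\cup\set a}$ have the same ideal in $S_\pp$ for all $T$.
It remains to note that K\"ahler differentials, Ext of finitely generated modules and local cohomology commute with localization.
\end{proof}

\begin{lem}\label{dual}
Suppose that $r\ge1$.
Then $\RG_\mm(A_X^q(K^\bullet))$ is exact in degrees $>q-n$, and $\RG_\mm(\varphi_X^q)$ is a quasi-isomorphism in degrees $\ge0$.
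\end{lem}

\begin{proof}
Set $p:=n-q$ and denote by $-^\vee$ the graded $\kk$-dual.
By graded local duality (see \cite[\S3.6]{BH93}) there is an isomorphism
\[
\RG_\mm R\Hom_S(M,\Omega^n)\cong\Hom_S(M,H^n_\mm(\Omega^n))[-n]\cong M^\vee[-n]
\]
which is natural in the finitely generated module $M$.
As $\Omega_X^p$ vanishes in degrees $<p$, the first claim follows.

Since $I_X\subseteq\mm$, the inclusion $B_X^q(K^\bullet)\into\Omega^q\otimes_SK^\bullet$ becomes a quasi-isomorphism under $\RG_\mm$.
This identifies $\RG_\mm(\varphi_X^q)$ with $(\Omega_X^p)^\vee[-n]\to(\Omega^p)^\vee[-n]$.
The map $\Omega^p\onto\Omega_X^p$ is bijective in degrees $\le0$.
Indeed both sides are zero there if $p>0$, and both reduce to $\kk$ in degree $0$ if $p=0$.
This proves the second claim.
\end{proof}

If $r\ge1$ and $X$ is not essential, then $Z:=F_1\cap\dots\cap F_r$ has dimension $c\ge1$.
After a linear change of coordinates $S=S'\otimes_\kk\kk[Z]$ and $X=X'\times Z$ for an arrangement $X'$ of $r$ subspaces in $n-c$ variables.

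\begin{lem}\label{prod}
For $X=X'\times Z$ as above the map $\gamma_X^{i,q}$ identifies with
\[
\bigoplus_{a+b=q}\bigl(\gamma_{X'}^{i,a}\otimes1\colon E_{X'}^{i,a}\otimes_\kk\Omega_Z^b\to H_{X'}^{i,a}\otimes_\kk\Omega_Z^b\bigr).
\]
\end{lem}

\begin{proof}
Let $S'\to K'^\bullet$ be a graded injective resolution over $S'$.
Then $L^\bullet:=K'^\bullet\otimes_\kk\kk[Z]$ is a resolution of $S$, and there is a morphism of resolutions $L^\bullet\to K^\bullet$.
The module $\Omega_X^p$ is a direct sum of shifts of modules $\Omega_{X'}^a\otimes_{S'}S$.
By flat base change the terms of $L^\bullet$ are therefore acyclic for the left exact functors $A_X^q$ and $B_X^q$.
So $\gamma_X^{i,q}$ can be computed with $L^\bullet$ in place of $K^\bullet$.
Since $I_X=I_{X'}S$,
\[
A_X^q(L^\bullet)=\bigoplus_{a+b=q}A_{X'}^a(K'^\bullet)\otimes_\kk\Omega_Z^b,
\]
and likewise for $B_X^q$.
The claim follows by taking cohomology.
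\end{proof}

\subsection{Proof and consequences of the degree bounds}

\begin{proof}[Proof of Theorem~\ref{deg}]
We use induction on $n+r$.
For $r=0$ all modules involved are zero.
Let $r\ge1$.

Suppose that $X=X'\times Z$ is not essential.
Denote by $\mm'$ and $\mm_Z$ the graded maximal ideals of $S'$ and $\kk[Z]$.
For any graded $S'$-module $M'$ the \v Cech complex shows that
\[
H^j_\mm(M'\otimes_\kk\Omega_Z^b)=H^{j-c}_{\mm'}(M')\otimes_\kk H^c_{\mm_Z}(\Omega_Z^b).
\]
The second factor is concentrated in degrees $\le b-c\le0$.
By Lemma~\ref{prod} and the induction hypothesis $H^j_\mm(E_X^{i,q})$ is concentrated in degrees
\[
\le a-(n-c)+(b-c)=q-n,
\]
and the kernel and cokernel of $H^j_\mm(\gamma_X^{i,q})$ are concentrated in negative degrees.

Suppose that $X$ is essential.
Part~\ref{deg-a} states that $A_X^q(K^\bullet)\to0$ is $(q-n+1)$-admissible, and part~\ref{deg-b} that $\varphi_X^q$ is $0$-admissible.
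In both cases we apply Proposition~\ref{glue} to the corresponding morphisms for the $X_T$.
Hypothesis~\ref{g1} holds by Lemma~\ref{ess}, hypothesis~\ref{g2} by induction and hypothesis~\ref{g3} by Lemma~\ref{dual}.
\end{proof}

We record the second conclusion of Proposition~\ref{glue} for use in \S\ref{app}.

\begin{cor}\label{cube}
If $X$ is essential, then the morphism
\[
C(T\mapsto E_{X_T}^{i,q})\to C(T\mapsto H_{X_T}^{i,q})
\]
is a quasi-isomorphism in degrees $\ge0$ for all $i$ and $q$.\qed
\end{cor}

The Lyubeznik number $\lambda_{j,i}$ of $X$ at the origin is the multiplicity of the injective hull of $\kk$ in the injective module $H^j_\mm(H^{n-i}_{I_X}(S))$ (see \cite{Lyu93}).

\begin{cor}\label{cons}
Let $X$ be an arrangement over any field.
\begin{enumerate}[(a)]
\item The Castelnuovo--Mumford regularity of $\Ext_S^i(S/I_X,\Omega^n)$ is at most its dimension.
\item If $X\setminus\set0$ is Cohen--Macaulay of pure dimension $d$, then $H^j_\mm(S/I_X)$ vanishes in negative degrees for all $j<d$.
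\item For all $i$ and $j$, $\lambda_{j,i}=\dim_\kk\Ext_S^{n-j}(\Ext_S^{n-i}(S/I_X,S),S)_0$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\Ext_S^i(S/I_X,\Omega^n)=E_X^{i,n}$.
By Theorem~\ref{deg}.\ref{deg-a} its local cohomology vanishes in positive degrees, which gives (a).
In the situation of (b), $H^j_\mm(S/I_X)^\vee\cong E_X^{n-j,n}$ has finite length.
It thus equals $H^0_\mm(E_X^{n-j,n})$ and vanishes in positive degrees.

By a theorem of Ma and Zhang $H^j_\mm(H_X^{n-i,n})$ is a direct sum of copies of $H^n_\mm(\Omega^n)\cong S^\vee$, without shift of degrees (see \cite{MZ14}).
Its degree zero part has therefore dimension $\lambda_{j,i}$.
By Theorem~\ref{deg}.\ref{deg-b} this part is isomorphic to $H^j_\mm(E_X^{n-i,n})_0$, and (c) follows by local duality.
\end{proof}

Part (b) is Kodaira vanishing for the projective scheme defined by $X$ and the powers of its hyperplane bundle.

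\section{Application to logarithmic forms}\label{app}

From now on $\kk=\CC$.
We grade the Weyl algebra $D=S\langle\partial_1,\dots,\partial_n\rangle$ by $\deg\partial_a=-1$ and denote by $\varepsilon:=\sum_ax_a\partial_a$ the Euler field.
By a \emph{dg module} we mean a complex $P^0\to\dots\to P^n$ which is a differential graded module over the de Rham algebra $(\Omega^\bullet,d)$.

\subsection{De Rham complexes and induced \texorpdfstring{$D$}{D}-modules}\label{dR}

Choose an injective resolution $S\to K^\bullet$ in the category of graded left $D$-modules.
Since $D\otimes_S-$ is exact, each $K^l$ is also injective as a graded $S$-module.
So this resolution can be used in \eqref{phi}.
The de Rham complex $\Omega^\bullet\otimes_SK^l$ is a dg module.
We denote by $\iota$ the contraction with $\varepsilon$ on it.

\begin{lem}\label{euler}
The operators $d$ and $\iota$ induce degree preserving operators on $E_X^{i,\bullet}$ and $H_X^{i,\bullet}$, natural in $X$ and commuting with $\gamma_X^{i,\bullet}$.
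They make $\gamma_X^{i,\bullet}$ a morphism of dg modules, and $d\iota+\iota d$ is multiplication by $e$ in degree $e$.
\end{lem}

\begin{proof}
Clearly $B_X^\bullet(K^l)$ is a dg submodule of $\Omega^\bullet\otimes_SK^l$ stable under $\iota$.
The same holds for $A_X^\bullet(K^l)$.
In fact it is an $\Omega^\bullet$-submodule and, for any $\eta\in A_X^\bullet(K^l)$ and $g\in I_X$,
\begin{align*}
g\,d\eta&=d(g\eta)-dg\wedge\eta=0,&dg\wedge d\eta&=-d(dg\wedge\eta)=0,\\
g\,\iota\eta&=\iota(g\eta)=0,&dg\wedge\iota\eta&=\varepsilon(g)\eta-\iota(dg\wedge\eta)=0,
\end{align*}
because $\varepsilon(g)\in I_X$.
All these operations commute with the $D$-linear differential of $K^\bullet$ and thus pass to cohomology.

Let $\nu$ be the endomorphism of $K^l$ which equals $\varepsilon-e$ in degree $e$.
By Cartan's formula $d\iota+\iota d=e+1\otimes\nu$ on the degree $e$ part of $\Omega^\bullet\otimes_SK^l$.
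The map $\nu$ commutes with all $x_a$ and $\partial_a$ and with the differential of $K^\bullet$.
It is therefore an endomorphism of the injective resolution $K^\bullet$ which extends the zero map of $S$.
As such it is homotopic to zero, and it induces zero on $E_X^{i,q}$ and $H_X^{i,q}$.
\end{proof}

We recall a construction of Morihiko Saito (see \cite{Sai89}).
For a dg module $P$ the right $D$-modules $P^q\otimes_SD$ form a complex $P\otimes_SD$ with differential
\begin{equation}\label{delta}
\eta\otimes Q\mapsto d\eta\otimes Q+\sum_{a=1}^ndx_a\wedge\eta\otimes\partial_aQ.
\end{equation}
The functor $-\otimes_SD$ is exact.
A morphism of dg modules is called a \emph{$D$-quasi-isomorphism} if this functor turns it into a quasi-isomorphism.
The following properties are standard.

\begin{lem}\label{ind}
Let $\psi\colon P\to P'$ be a morphism of dg modules and let $M$ be a left $D$-module.
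\begin{enumerate}[(a)]
\item\label{ind-a} The complex $(\Omega^\bullet\otimes_SM)\otimes_SD$ is a left resolution of the right $D$-module $\Omega^n\otimes_SM$.
\item\label{ind-b} If $\psi$ is a $D$-quasi-isomorphism and $M$ is flat over $S$, then $P\otimes_SM\to P'\otimes_SM$ is a quasi-isomorphism for the differentials given by formula~\eqref{delta}.
\item\label{ind-c} If $\psi$ is a quasi-isomorphism and all terms of $P$ and $P'$ are $\mm$-torsion, then $\psi$ is a $D$-quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Filter the $q$th term by the order of operators, shifted by $n-q$.
The associated graded complex is the Koszul complex of the variables $\xi_1,\dots,\xi_n$ on $M[\xi_1,\dots,\xi_n]$.
So the complex is exact in positions $<n$, and $(\Omega^n\otimes_SM)\otimes1$ maps bijectively onto its cohomology in position $n$.
The right action of $D$ on $\Omega^n\otimes_SM$ induces the inverse map.

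(b) We have $(P^q\otimes_SD)\otimes_DM=P^q\otimes_SM$ and $\operatorname{Tor}_j^D(P^q\otimes_SD,M)=\operatorname{Tor}_j^S(P^q,M)=0$ for $j>0$, and likewise for $P'$.
The bounded exact complex $\Cone(\psi\otimes_SD)$ thus remains exact under $-\otimes_DM$.

(c) The terms of $P\otimes_SD$ and $P'\otimes_SD$ are $\mm$-torsion right $D$-modules.
By Kashiwara's theorem any such module is a direct sum of copies of the simple module $D/\mm D$ (see \cite[Thm.~1.6.1]{HTT08}).
Since $(D/\mm D)\otimes_DS=\CC$, the functor $-\otimes_DS$ is exact and faithful on these modules.
It therefore detects quasi-isomorphisms, and it sends $\psi\otimes_SD$ to $\psi$.
\end{proof}

\subsection{Comparison for arrangements}

We are now ready to prove the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
We show that $\gamma_X^{i,\bullet}$ is a $D$-quasi-isomorphism.
The two claims then follow from Lemma~\ref{ind}.\ref{ind-b} with $M=S$ and from Lemma~\ref{ind}.\ref{ind-a} with $M=H^i_{I_X}(S)$.
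We use again induction on $n+r$, the case $r=0$ being trivial.

Suppose that $X=X'\times Z$ is not essential.
Denote by $D'$ and $D_Z$ the Weyl algebras of $S'$ and $\kk[Z]$.
In the proof of Lemma~\ref{prod} take $K'^\bullet$ to be a graded injective resolution over $D'$, and $L^\bullet\to K^\bullet$ to be $D$-linear.
Then $\gamma_X^{i,\bullet}=\gamma_{X'}^{i,\bullet}\otimes_\CC\Omega_Z^\bullet$ as morphisms of dg modules, and hence
\[
\gamma_X^{i,\bullet}\otimes_SD=(\gamma_{X'}^{i,\bullet}\otimes_{S'}D')\otimes_\CC(\Omega_Z^\bullet\otimes_{\kk[Z]}D_Z).
\]
This is a quasi-isomorphism by induction.

Suppose that $X$ is essential.
Consider the morphism of complexes of dg modules
\[
\gamma\colon\mathcal E:=C(T\mapsto E_{X_T}^{i,\bullet})\to C(T\mapsto H_{X_T}^{i,\bullet})=:\mathcal H.
\]
Taking cohomology in the direction of the cube yields morphisms of dg modules
\[
H^t(\gamma)\colon H^t(\mathcal E)\to H^t(\mathcal H).
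\]
By Lemmas~\ref{tors} and \ref{ess} all terms of source and target are $\mm$-torsion.
Both inherit the homotopy $\iota$ of Lemma~\ref{euler}, so their homogeneous parts of non-zero degree are exact complexes.
In degree $0$ the morphism $H^t(\gamma)$ is bijective on each term by Corollary~\ref{cube}.
It is thus a quasi-isomorphism, and a $D$-quasi-isomorphism by Lemma~\ref{ind}.\ref{ind-c}.

Now $\gamma\otimes_SD$ is a morphism of bounded double complexes.
By exactness of $-\otimes_SD$ it induces $H^t(\gamma)\otimes_SD$ on the cohomology in the direction of the cube.
By the associated spectral sequence it is a quasi-isomorphism of total complexes.
These contain $E_X^{i,\bullet}\otimes_SD$ and $H_X^{i,\bullet}\otimes_SD$ as the subcomplexes corresponding to $T=N$.
The induced morphism of quotients has a finite filtration whose factors are shifts of the $\gamma_{X_T}^{i,\bullet}\otimes_SD$ with $T\ne N$.
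By induction it is a quasi-isomorphism.
So is then $\gamma_X^{i,\bullet}\otimes_SD$ by the Five Lemma.
\end{proof}

\begin{lem}\label{first}
Let $X\subseteq\CC^n$ be an arrangement of pure codimension $k$.
Then $\gamma_X^{k,q}$ identifies $E_X^{k,q}=A_X^q(H^k_{I_X}(S))$.
If $X$ is Cohen--Macaulay at $0$, then $H^i_{I_X}(S)=0$ for all $i\ne k$.
\end{lem}

\begin{proof}
The functor $A_X^q$ is left exact and factors through $\Gamma_{I_X}$.
The complex $\Gamma_{I_X}(K^\bullet)$ consists of injective graded modules and is exact, hence split exact, in positions $<k$.
This gives the first claim.
In the Cohen--Macaulay case $E_X^{i,n}=0$ for $i\ne k$, and the second claim follows from \eqref{res}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geom}]
The first claim can be checked on stalks.
We may therefore assume that $X\subseteq\CC^n$ is an arrangement and consider the stalk at $0$.
The ring $\OO:=\CC\set{x_1,\dots,x_n}$ is a left $D$-module which is flat over $S$, and $\I_{X,0}=I_X\OO$.
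By flatness, Lemma~\ref{first} and \eqref{omega}
\[
\sH^i_{[X]}(\Omega_Y^\bullet)_0=H_X^{i,\bullet}\otimes_S\OO,\qquad\omega_{X,0}^{\bullet-k}=E_X^{k,\bullet}\otimes_S\OO.
\]
We have seen that $\gamma_X^{k,\bullet}$ is a $D$-quasi-isomorphism.
The first claim thus follows from Lemma~\ref{ind}.\ref{ind-b} with $M=\OO$.

If $X$ is Cohen--Macaulay, then $\sH^i_{[X]}(\Omega_Y^\bullet)=0$ for $i\ne k$ by Lemma~\ref{first}.
Grothendieck's comparison theorem for local cohomology states that $\RG_{[X]}(\Omega_Y^\bullet)\cong\RG_X(\CC_Y)$ (see \cite{Gro66,Meb77}).
Together with the first claim it yields
\[
\omega_X^\bullet[-2k]\cong\sH^k_{[X]}(\Omega_Y^\bullet)[-k]\cong\RG_X(\CC_Y).
\]
The second claim follows by taking hypercohomology and by Poincar\'e duality on $Y$.
\end{proof}

For complete intersections the presentation in \eqref{res} becomes explicit.
Suppose that $I_X$ is generated by a regular sequence $h_1,\dots,h_k$ and set $h:=h_1\cdots h_k$.
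Any polynomial vector field $\theta$ with $\theta(I_X)\subseteq I_X$ satisfies $\theta(h_a)=\sum_bm_{a,b}h_b$ for some $m_{a,b}\in S$.
The trace $\tr(\theta):=\sum_am_{a,a}$ is well-defined modulo $I_X$.

\begin{cor}\label{ann}
Let $X\subseteq\CC^n$ be a complete intersection arrangement.
Then the class $[1/h]$ generates the $D$-module $H^k_{I_X}(S)$.
Its annihilator is generated by $h_1,\dots,h_k$ and the operators $\theta+\tr(\theta)$ where $\theta(I_X)\subseteq I_X$.
\end{cor}

\begin{proof}
By Lemma~\ref{first}, $E_X^{k,n}$ is a free $S/I_X$-module with basis $\eta:=dx_1\wedge\dots\wedge dx_n\otimes[1/h]$.
The elements of $H_X^{k,n-1}$ annihilated by $I_X$ are the contractions $\iota_\theta\eta$ with polynomial vector fields $\theta$.
Since $dh_a\wedge\iota_\theta\eta=\theta(h_a)\eta$, such an element lies in $E_X^{k,n-1}$ if and only if $\theta(I_X)\subseteq I_X$.
In this case $\theta[1/h]=-\tr(\theta)[1/h]$, and the differential \eqref{delta} sends
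\[
\iota_\theta\eta\otimes1\mapsto\eta\otimes(\dv(\theta)-\tr(\theta)+\theta).
\]
Passing from right to left $D$-modules replaces $\theta$ by $-\theta-\dv(\theta)$.
The claim now follows from the exact sequence \eqref{res} for $i=k$.
\end{proof}

\subsection{Strata of discriminants}

Let $W$ be a finite complex reflection group acting on $V=\CC^n$ with quotient map $\pi\colon V\to Y:=V/W\cong\CC^n$.
The closed strata of the discriminant are the images of the intersections of reflecting hyperplanes.
In general they are not locally linear.
For the symmetric group they are the closures of the sets of monic polynomials with prescribed multiplicities of roots.

\begin{cor}\label{refl}
Let $X\subseteq Y$ be the image of an arrangement of pure codimension $k\ge1$ in $V$.
Then the inclusion $\omega_X^\bullet\into\sH^k_{[X]}(\Omega_Y^{\bullet+k})$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
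The reduced preimage $\wt X:=\pi^{-1}(X)$ is a $W$-stable arrangement of pure codimension $k$.
The functor $(\pi_*-)^W$ is exact and by Solomon's theorem $(\pi_*\Omega_V^\bullet)^W=\Omega_Y^\bullet$ (see \cite{Sol63}).
Hence pull-back identifies
\[
\sH^k_{[X]}(\Omega_Y^\bullet)=(\pi_*\sH^k_{[\wt X]}(\Omega_V^\bullet))^W.
\]
By Theorem~\ref{geom} it suffices to show that it also identifies $\omega_X^\bullet=(\pi_*\omega_{\wt X}^\bullet)^W$.
The inclusion $\supseteq$ is immediate from \eqref{omega}.

The sheaf $\sH^k_{[\wt X]}(\Omega_V^\bullet)$ has no non-zero local sections supported in codimension $>k$.
So the other inclusion can be checked at a general point $x$ of a component $F$ of $\wt X$.
The stabilizer $W_x$ fixes $F$ pointwise.
By Steinberg's theorem it acts as a reflection group on a stable complement of $F$ (see \cite{Ste64}).
Let $y_1,\dots,y_k$ be linear coordinates on this complement, and let $u_1,\dots,u_k$ be homogeneous basic invariants of $W_x$.
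Together with coordinates on $F$ the $u_a$ form local coordinates on $Y$ at $\pi(x)$ in which $X=\set{u_1=\dots=u_k=0}$.
Here $\omega_X^\bullet$ is generated over the forms on $F$ by the class of $\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_k}{u_k}$.
Its pull-back is an element of degree $0$ in $H^k_{\ideal y}(\Omega^k_{\CC[y]})$, and hence a constant multiple of the class of $\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_k}{y_k}$.
The latter lies in $\omega_{\wt X,x}^0$.
\end{proof}

\subsection{Freeness and the intersection lattice}

Let $X\subseteq(\CC^n,0)$ be a reduced Cohen--Macaulay germ of codimension $k$ and dimension $d$.
Denote by $\Theta^k$ the module of germs of $k$-vector fields on $\CC^n$.
The Jacobian ideal $\J_X^d$ is isomorphic to $\Theta^k/\Der^k(-\log X)$ where
\[
\Der^k(-\log X)=\set{\delta\in\Theta^k\xmid\ideal{\delta,\wedge^kd\I_X}\subseteq\I_X}
\]
(see \cite[\S3.3]{ST18}).
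Contraction into the volume form identifies $k$-vector fields $\delta$ with $d$-forms $\eta$.
Since $\I_X$ is radical, the condition on $\delta$ can be checked at smooth points of $X$.
There it means that $\eta$ restricts to zero on $X$.
This proves the following

\begin{lem}\label{jac}
A Cohen--Macaulay arrangement of distinct $d$-dimensional subspaces $F_1,\dots,F_r$ is free at $0$ if and only if the image $J$ of the restriction map
\[
\Omega^d\to M:=\bigoplus_{a=1}^r\Omega_{F_a}^d
\]
has depth $d$.\qed
\end{lem}

\begin{proof}[Proof of Theorem~\ref{free}]
Neither $J$ nor the coordinate ring changes under a linear embedding of the ambient space.
We may thus assume that $k=2$.
In terms of the standard basis $e_1,\dots,e_4$ of $\CC^4$, let $X_t$ be the union of the planes
\begin{align*}
F_1&=\ideal{e_1,e_2},&F_2&=\ideal{e_3,e_4},&F_3&=\ideal{e_1+e_3,e_2+e_4},\\
F_4&=\ideal{e_1,e_3},&F_5&=\ideal{e_2,e_4},&F_6&=\ideal{e_1+e_2,e_3+te_4}.
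\end{align*}
Denote by $\Lambda=L_1\cup\dots\cup L_6\subseteq\PP^3$ the corresponding union of lines.
For $t\ne0,1$ each of $L_1,L_2,L_3$ meets each of $L_4,L_5$, and $L_6$ meets $L_1$ and $L_2$.
These eight points are distinct and there are no other intersections.
So the intersection lattice is independent of $t$.

We show that $X_t$ is Cohen--Macaulay, that is, $H^1(\I_\Lambda(j))=0$ for all $j\in\ZZ$.
For $j\le0$ this holds because $\Lambda$ is reduced and connected.
In the order $L_4,L_1,L_5,L_2,L_3,L_6$ the lines meet the union of their predecessors transversally in $0,1,1,2,2,2$ points.
Hence $\OO_\Lambda$ has a filtration with factors $\OO_{\PP^1}(-s)$ where $s$ runs through these six numbers.
It follows that
\[
H^1(\OO_\Lambda(j))=0,\qquad h^0(\OO_\Lambda(j))=6j-2\qquad\text{for }j\ge1.
\]
The only quadric containing the three skew lines $L_1,L_2,L_3$ is $\set{x_1x_4=x_2x_3}$.
It does not contain $L_6$ since $t\ne1$.
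The restriction $S_j\to H^0(\OO_\Lambda(j))$ is therefore injective for $j=1,2$.
It is bijective as both sides have dimension $4$ and $10$ respectively.
So $H^1(\I_\Lambda(j))=0$ for $j=1,2$.
Moreover $H^2(\I_\Lambda(1))=H^1(\OO_\Lambda(1))=0$ and $H^3(\I_\Lambda)=0$.
Thus $\I_\Lambda$ is $3$-regular and $H^1(\I_\Lambda(j))=0$ for all $j\ge2$.

It remains to decide freeness using Lemma~\ref{jac}.
Near any singular point other than the origin, $X_t=\set{z_1=z_2z_3=0}$ in suitable linear coordinates $z_1,\dots,z_4$.
There $dz_2\wedge dz_4$ and $dz_3\wedge dz_4$ generate $M$.
Hence $M/J$ has finite length.
As $M$ has depth $2$, $H^0_\mm(J)=0$ and $H^1_\mm(J)\cong M/J$.
So $X_t$ is free if and only if $J=M$.
By Nakayama's Lemma this means that the restriction of constant $2$-forms
\[
\textstyle\bigwedge^2(\CC^4)^*\to\bigoplus_{a=1}^6\bigwedge^2F_a^*
\]
is surjective, that is, the Pl\"ucker vectors of $F_1,\dots,F_6$ are linearly independent.
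Write $e_{ab}:=e_a\wedge e_b$.
The Pl\"ucker vectors of $F_1,F_2,F_4,F_5$ are $e_{12},e_{34},e_{13},e_{24}$.
Modulo these, those of $F_3$ and $F_6$ are
\[
e_{14}-e_{23}\quad\text{and}\quad te_{14}+e_{23}.
\]
They are linearly independent exactly if $t\ne-1$.
\end{proof}

\end{document}
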